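\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\ket}[1]{\ensuremath{|{#1}\rangle}}
\newcommand{\bra}[1]{\ensuremath{\langle{#1}|}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem{definition}{Definition}

\begin{document}

\title{Optimal Ancilla Dimension for Perfect and Approximate Discrimination of Quantum Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Ying asked for the largest $N$ such that any $N$ perfectly discriminable gates on a $d$-dimensional system stay so when the ancilla is reduced to dimension $r<d$, and determined $N$ up to a constant factor. This paper has two main results. (1) The problem is solved exactly: $N=r+1$ for all $1\le r<d$. More precisely, for all $2\le k\le d^2$, the ancilla dimension needed by $k$ gates in the worst case is $\min\{k-1,d\}$. (2) The loss caused by a smaller ancilla is evaluated. Any $k$ perfectly discriminable gates can be identified with probability at least $r/(r+\sqrt{k})$, which is asymptotically optimal for $r=o(\sqrt k)$. For large $k$ and all $r\le k-k^{0.53}$, the worst-case error probability has order $\min\{1,(k-r)/r^2\}$. Thus zero error requires an ancilla of dimension $k-1$, while any fixed small error requires dimension only $\Theta(\sqrt k)$.
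\end{abstract}

\begin{IEEEkeywords}
superdense coding, discrimination, quantum gates, ancilla system, rank reduction.
\end{IEEEkeywords}

\section{Introduction}\label{section:intro}
\IEEEPARstart{H}{ow} much quantum memory is needed to identify an unknown gate that may be used only once? The gate is drawn from a known list $U_1,\dots,U_k$ of unitary operators on a $d$-dimensional space $\mathcal H_d$. One prepares a probe state of the system and an $r$-dimensional ancilla, applies the gate to the system, and measures both.

Once the probe is fixed, this is a problem of state discrimination~\cite{Helstrom}, and it can be solved without error exactly when the $k$ outputs are orthogonal. The freedom to choose the probe is what makes gates different from states. Two gates never require an ancilla~\cite{DLP}, but the four Pauli gates do~\cite{BW}. An ancilla of dimension $d$ is always as good as any larger one.

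Chen and Ying~\cite{CY} showed that an $r$-dimensional ancilla with $r\le d$ allows at most $rd$ gates to be perfectly discriminated, and that this number is attained. They also posed the first of the two problems studied here.

\begin{problem}\label{Problem:1}[\textbf{r-Reduced Discrimination Problem}]
For $1\le r<d$, find the largest $N=N(r,d)$ with the following property: whenever at most $N$ gates on $\mathcal H_d$ can be perfectly discriminated with some ancilla, an $r$-dimensional ancilla suffices.
\end{problem}

\begin{problem}\label{Problem:2}[\textbf{Approximate r-Reduced Discrimination Problem}]
Suppose $k$ gates can be perfectly discriminated with some ancilla. What success probability $S(k,r)$ can be guaranteed with an $r$-dimensional ancilla?
\end{problem}

The lower bound on $N(r,d)$ in~\cite{CY} is about $\frac{\sqrt3}{2}r$. The upper bound is $2r+1$ for $r\le\frac d2-1$, and about $2\sqrt{rd}$ otherwise. (We quote the arXiv version.) We prove that
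\[
N(r,d)=r+1\qquad\text{for all }1\le r<d .
\]
The inequality $N\ge r+1$ is a direct use of the rank reduction of Barvinok and Pataki~\cite{Barvinok,Pataki}, and we claim no novelty for it. The new part is the construction, in every dimension, of $r+2$ gates that cannot be discriminated with an $r$-dimensional ancilla.

Ancillas have since been studied from several directions. Chiribella, D'Ariano and Roetteler~\cite{CDR} bounded the ancilla needed for unambiguous discrimination of gates taken from a group representation. Puzzuoli and Watrous~\cite{PW} showed that two noisy channels may need an ancilla as large as their input, even when their output is much smaller. Manna, Das Bhowmik and Saha~\cite{MDS} found sets of gates for which maximally entangled probes fail and other probes succeed. The work closest to Problem~\ref{Problem:2} is that of Ohst \emph{et al.}~\cite{Ohst}. They gave semidefinite hierarchies for discrimination with a bounded ancilla, and showed that the $d^2$ generalized Pauli gates are identified with probability $\min\{1,r/d\}$. These works do not determine $N(r,d)$ or the order of $S(k,r)$.

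For $r\le k-1$ we prove that
\[
S(k,r)\ge\frac1{1+v},\qquad v=\min\Big\{\frac{\sqrt k}{r},\ \frac{3(k-1-r)}{r^2}\Big\}.
\]
The first term shows that the Pauli gates are asymptotically the worst of all examples when $r=o(\sqrt k)$. The second gives the right order of the error in almost the whole remaining range. There the Pauli example of~\cite{Ohst} has no error at all, and other examples are needed.

Both problems can be read in terms of superdense coding~\cite{BW,MOR}. Alice encodes one of $k$ messages by applying a prescribed gate to her half of a shared state, and Bob's half is the ancilla. Our results say that, in the worst case over usable encodings, Bob must store $\lceil\log_2(k-1)\rceil$ qubits for zero error. For a fixed small error, $\frac12\log_2k+O(1)$ qubits are necessary and sufficient.

Section~\ref{section:exact} solves Problem~\ref{Problem:1} and Section~\ref{section:approx} treats Problem~\ref{Problem:2}. Each has one subsection for the upper bound and one for the lower bound. The last section lists the questions that remain open.

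Throughout, $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ denote the operator, Hilbert--Schmidt and trace norms. Gates are called orthogonal if $\tr(U_i^\dagger U_j)=0$ for $i\ne j$.

\section{r-Reduced Discrimination Problem}\label{section:exact}

We use the terminology of~\cite{CY}.

\begin{definition}
Gates $U_1,\dots,U_k$ on $\mathcal H_d$ are \emph{$r$-assisted discriminable} if, for some unit vector $\ket\psi\in\mathcal H_d\otimes\mathcal H_r$, the outputs $(U_i\otimes I)\ket\psi$ are mutually orthogonal.
\end{definition}

For an operator $\rho$ on $\mathcal H_d$, define the $k\times k$ matrix
\[
G(\rho)_{ij}=\tr(U_i^\dagger U_j\rho).
\]
If $\rho$ is the reduced state of the probe, then $G(\rho)$ is the Gram matrix of the outputs. The possible reduced states are the density operators of rank at most $r$. This gives the following criterion.

\begin{lemma}[\cite{CY}, Lemma 1]\label{lemma:density}
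The gates are $r$-assisted discriminable if and only if $G(\rho)=I$ for some density operator $\rho$ of rank at most $r$.
\end{lemma}

We say that such a $\rho$ \emph{discriminates} the gates.

On $\mathcal H_n$, with basis $\{\ket x:x\in\mathbb Z_n\}$ and $\omega=e^{2\pi\mathrm i/n}$, let $X\ket x=\ket{x+1}$ and $Z\ket x=\omega^x\ket x$. The Pauli gates are $W_g=X^uZ^w$ for $g=(u,w)\in\mathbb Z_n^2$. They form an orthogonal basis of the operators, and $W_g^\dagger W_{g'}$ equals $W_{g'-g}$ up to a phase. Any set of orthogonal gates on $\mathcal H_n$ is discriminated by $I/n$.

\subsection{Upper Bound of $r$-Reduced Discrimination Problem}

We construct gates that are discriminated by only one density operator. There are three steps.
\begin{enumerate}
\item We find $n$ gates on $\mathcal H_n$ that force $\rho$ to be diagonal.
\item We add one or more gates that force $\rho=I/n$.
\item We extend the gates to any larger dimension without creating new solutions.
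\end{enumerate}

For an array $h=(h_{z,x})_{z,x\in\mathbb Z_n}$ of complex numbers of modulus one, define gates $V_j=V_j(h)$, $j\in\mathbb Z_n$, by
\[
V_j\ket x=h_{x+j,x}\ket{x+j}.
\]
They are orthogonal for every $h$, since they occupy different cyclic diagonals. When all $h_{z,x}=1$, we have $V_j=X^j$.

\begin{lemma}\label{lemma:diagonal}
Let $n\ge3$. For a dense set of arrays $h$, every density operator that discriminates $\{V_j(h)\}_{j\in\mathbb Z_n}$ is diagonal.
\end{lemma}
\begin{IEEEproof}
Fix $s\ne0$ in $\mathbb Z_n$. For each $j$,
\[
\tr(V_{j+s}^\dagger V_j\rho)=\sum_x M^{(s)}_{j,x}\,\rho_{x,x-s},\quad
M^{(s)}_{j,x}=\frac{h_{x+j,x}}{h_{x+j,x-s}} .
\]
If $M^{(s)}$ is nonsingular, the vanishing of these $n$ traces forces $\rho_{x,x-s}=0$ for all $x$. A nonzero Laurent polynomial has a nowhere dense zero set on the torus. So it suffices to show that each $\det M^{(s)}$ is a nonzero Laurent polynomial in $h$.

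A permutation $\pi$ of $\mathbb Z_n$ contributes, up to sign, the monomial
\[
\prod_x\frac{h_{z_x,x}}{h_{z_{x+s},x}},\qquad z_x=x+\pi(x).
\]
The only variable with second index $x$ that can have a positive exponent is $h_{z_x,x}$. If $z_x\ne z_{x+s}$ for every $x$, all these variables do have positive exponents. The monomial then determines $\pi$, and no other term cancels it.

It remains to find such a $\pi$. If $2s\ne0$ in $\mathbb Z_n$, take $\pi(x)=x$, so that $z_{x+s}-z_x=2s$. Otherwise $n=2s$ with $s\ge2$. Put $\pi(x)=2x$ and $\pi(x+s)=2x+1$ for $0\le x<s$. Then $z_{x+s}-z_x=\pm(s+1)\ne0$ for all $x$.
\end{IEEEproof}

The additional gates are easy to write down when $V_j=X^j$, but this choice does not force $\rho$ to be diagonal. The next lemma allows us to move away from it.

\begin{lemma}\label{lemma:perturb}
Let $U_1,\dots,U_k$ be orthogonal gates and let $q<k$. Suppose that for each $l>q$ there is no nonzero $A\in\operatorname{span}\{U_1,\dots,U_{l-1}\}$ with $U_l^\dagger A$ Hermitian. Then any orthogonal gates $U_1',\dots,U_q'$ sufficiently close to $U_1,\dots,U_q$ extend to orthogonal gates $U_1',\dots,U_k'$ that are as close as desired to $U_1,\dots,U_k$.
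\end{lemma}
\begin{IEEEproof}
By induction, it is enough to add a single gate $U_l'$. We look for $U_l'=U_le^{\mathrm iK}$, with $K$ Hermitian, that solves
\[
\tr(U_i'^{\dagger}U_le^{\mathrm iK})=0,\qquad i<l .
\]
When $U_i'=U_i$, a solution is $K=0$. The derivative in $K$ there is the real-linear map $K\mapsto(\mathrm i\tr(U_i^\dagger U_lK))_{i<l}\in\mathbb C^{l-1}$.

If this map were not onto, some nonzero $A=\sum_{i<l}c_iU_i$ would satisfy $\operatorname{Im}\tr(A^\dagger U_lK)=0$ for all Hermitian $K$. Then $A^\dagger U_l$ would be Hermitian, contrary to the hypothesis. Hence the implicit function theorem gives a solution $K$, which tends to $0$ as the $U_i'$ tend to the $U_i$.
\end{IEEEproof}

\begin{lemma}\label{lemma:rigid}
For $n\ge2$ and $n+1\le k\le n^2$, there are $k$ gates on $\mathcal H_n$ that are discriminated by $I/n$ and by no other density operator.
\end{lemma}
\begin{IEEEproof}
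\emph{Case 1: $k\ge2n-1$.} Take any $k$ Pauli gates that include all powers of $X$ and of $Z$. A discriminating $\rho$ satisfies $\tr(X^{-u}Z^w\rho)=0$ for all $(u,w)\ne(0,0)$, so $\rho=I/n$.

\emph{Case 2: $n+1\le k\le2n-2$.} Here $n\ge3$. Let $b_0,\dots,b_{n-1}$ be the first $n$ terms of the sequence $0,1,-1,2,-2,\dots$. They form a complete system of residues modulo $n$, and
\begin{equation}\label{eq:zigzag}
b_{t-1}-b_t=(-1)^tt,\qquad 1\le t\le n-1 .
\end{equation}
Order the Fourier basis accordingly, and define gates $C$ and $D$ by
\begin{gather*}
\ket{e_t}=\frac1{\sqrt n}\sum_x\omega^{b_tx}\ket x,\\
C\ket{e_t}=\ket{e_{t+1}},\qquad D\ket{e_t}=\omega^t\ket{e_t},
\end{gather*}
with $t\in\mathbb Z_n$. The gates $C^uD^w$ form another Pauli basis. The powers of $X$ and the powers of $D$ span the same space, namely the operators that are diagonal in the basis $\{\ket{e_t}\}$.

Let $U_1,\dots,U_n$ be $X^0,\dots,X^{n-1}$. Let $U_{n+1},\dots,U_k$ be the first $k-n$ members of the list
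\[
C,\ CD,\ \dots,\ CD^{\lceil n/2\rceil-1},\ C^2,\ C^2D,\ \dots,\ C^2D^{\lceil n/2\rceil-1}.
\]
Since $k-n\le n-2$, the list is long enough, and its second half is used only if $n\ge5$. So each added gate has the form $C^mD^a$ with $m\ge1$, $2m<n$ and $2a<n$. The $k$ gates are orthogonal.

We first check the hypothesis of Lemma~\ref{lemma:perturb} with $q=n$. Let $U_l=C^mD^a$, and let $A$ lie in the span of the earlier gates. Then $U_l^\dagger A$ is a combination of the $C^uD^w$ with $(u,w)$ in
\[
\Omega=\{(u,w):-m\le u\le-1\}\cup\{(0,w):-a\le w\le-1\}.
\]
Its adjoint is a combination of those with $(u,w)\in-\Omega$. The sets $\Omega$ and $-\Omega$ are disjoint in $\mathbb Z_n^2$, so $U_l^\dagger A$ is Hermitian only if $A=0$.

Next we show that the real-linear map
\begin{equation}\label{eq:L}
\Delta\mapsto\big(\tr(U_{n+1}^\dagger U_j\Delta)\big)_{j=1}^n
\end{equation}
is injective on traceless real diagonal matrices $\Delta=\sum_x\Delta_x\ket x\bra x$. Suppose $\Delta$ is in its kernel. As $U_{n+1}=C$ and $\ket{e_t}\bra{e_t}$ is a combination of powers of $X$, (\ref{eq:zigzag}) gives
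\[
0=\tr(C^\dagger\ket{e_t}\bra{e_t}\Delta)=\bra{e_t}\Delta\ket{e_{t-1}}
=\frac1n\sum_x\Delta_x\omega^{(-1)^ttx}
\]
for $1\le t\le n-1$. Since $\Delta$ is real and traceless, all its Fourier coefficients vanish. Thus $\Delta=0$.

Now take $h$ from Lemma~\ref{lemma:diagonal}, close to the all-ones array. By Lemma~\ref{lemma:perturb}, the gates $V_j(h)$ extend to orthogonal gates $U_1',\dots,U_k'$ close to $U_1,\dots,U_k$. Injectivity is an open condition, so we may assume that (\ref{eq:L}) is still injective for the new gates.

These gates are discriminated by $I/n$. Any $\rho$ that discriminates them is diagonal by Lemma~\ref{lemma:diagonal}. Then $\rho-I/n$ lies in the kernel of (\ref{eq:L}), and so $\rho=I/n$.
\end{IEEEproof}

For the third step we take a direct sum with suitable phases. Phases are used for a similar purpose in~\cite{CY} and~\cite{Nathanson}. The point here is that no extra gate is needed.

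\begin{lemma}\label{lemma:embed}
For $2\le n<d$, there are $n+1$ gates on $\mathcal H_d$ that are discriminated by $\frac1nI_n\oplus0$ and by no other density operator.
\end{lemma}
\begin{IEEEproof}
Put $k=n+1$, and let $U_1,\dots,U_k$ be the gates on $\mathcal H_n$ given by Lemma~\ref{lemma:rigid}. The Hermitian $k\times k$ matrices with zero diagonal form a real space $\mathcal Z$ of dimension $n^2+n$. Its subspace
\[
\mathcal S=\{G(\Delta):\Delta=\Delta^\dagger,\ \tr\Delta=0\}
\]
has dimension at most $n^2-1$, so it is proper.

For phases $c=(c_1,\dots,c_k)$, let $T(c)\in\mathcal Z$ have off-diagonal entries $\bar c_ic_j$. The functions $c\mapsto\bar c_ic_j$, $i\ne j$, are distinct characters of the torus and hence linearly independent. Therefore the matrices $T(c)$ span $\mathcal Z$, and we can fix $c$ with $T(c)\notin\mathcal S$.

The gates $U_i\oplus c_iI_{d-n}$ are discriminated by $\frac1nI_n\oplus0$. Let $\rho$ be any density operator that discriminates them. Write $\rho_1$ for its upper left block, $\Delta$ for the traceless part of $\rho_1$, and $t=1-\tr\rho_1$. Since the $U_i$ are orthogonal, the discrimination conditions read
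\[
G(\Delta)+t\,T(c)=0 .
\]
This forces $t=0$. Positivity gives $\rho=\rho_1\oplus0$, and Lemma~\ref{lemma:rigid} gives $\rho_1=I/n$.
\end{IEEEproof}

\begin{theorem}\label{theorem:upper}
For all $2\le k\le d^2$, there are $k$ gates on $\mathcal H_d$ that are $d$-assisted discriminable, but not $r$-assisted discriminable for any $r<\min\{k-1,d\}$.
\end{theorem}
\begin{IEEEproof}
For $k=2$, take $I$ and $X$. For $3\le k\le d$, use Lemma~\ref{lemma:embed} with $n=k-1$. For $k\ge d+1$, use Lemma~\ref{lemma:rigid} with $n=d$. In both cases Lemma~\ref{lemma:density} applies.
\end{IEEEproof}

\subsection{Lower Bound of $r$-Reduced Discrimination Problem}

The matching statement is an instance of the Barvinok--Pataki bound~\cite{Barvinok,Pataki}. We include the short proof.

\begin{lemma}\label{lemma:rank}
For any $k\ge2$ gates and any density operator $\rho$, there is a density operator $\rho'$ of rank at most $k-1$ with $G(\rho')=G(\rho)$.
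\end{lemma}
\begin{IEEEproof}
Suppose $\rho$ has rank at least $k$. The Hermitian operators $\Delta$ on its support form a real space of dimension at least $k^2$. The matrix $G(\Delta)$ is Hermitian and all its diagonal entries equal $\tr\Delta$. So $G(\Delta)=0$ amounts to at most $k(k-1)+1<k^2$ real conditions, and it has a solution $\Delta\ne0$.

Being traceless, $\Delta$ has a positive eigenvalue. For the largest $\lambda$ with $\rho-\lambda\Delta\ge0$, this operator is a density operator of smaller rank with the same Gram matrix. Repeat until the rank is below $k$.
\end{IEEEproof}

Theorem~\ref{theorem:upper} and Lemma~\ref{lemma:rank} together solve Problem~\ref{Problem:1}.

\begin{theorem}\label{theorem:exact}
Let $2\le k\le d^2$. The least $r$ such that every $d$-assisted discriminable set of $k$ gates on $\mathcal H_d$ is $r$-assisted discriminable is $\min\{k-1,d\}$. Consequently $N(r,d)=r+1$ for all $1\le r<d$.
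\end{theorem}

In our examples with $k\ge3$, every successful probe is maximally entangled with Schmidt rank $\min\{k-1,d\}$. Hence the worst-case entanglement entropy needed by the probe is also determined: it is $\log_2\min\{k-1,d\}$.

\section{Approximate r-Reduced Discrimination Problem}\label{section:approx}

We now allow errors.

\begin{definition}
For gates $U_1,\dots,U_k$ on $\mathcal H_d$ with prior probabilities $p_1,\dots,p_k$, let
\[
P_r=\max\sum_ip_i\bra{\psi_i}F_i\ket{\psi_i},\qquad\ket{\psi_i}=(U_i\otimes I)\ket\psi ,
\]
where the maximum is over unit vectors $\ket\psi\in\mathcal H_d\otimes\mathcal H_r$ and measurements $\{F_i\}$. Let $S(k,r)$ be the infimum of $P_r$ over all $d$, all $d$-assisted discriminable sets of $k$ gates, and all priors.
\end{definition}

By convexity, mixed probes give no advantage. By Lemma~\ref{lemma:rank}, $S(k,r)=1$ for $r\ge k-1$.

\subsection{Upper Bound of the Success Probability}

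All examples in this subsection are sets of Pauli gates with the uniform prior. The idea is to write an observable that detects the low rank of the probe as a combination of the products $U_i^\dagger U_j$ with small coefficients. The following lemma converts this into an error bound.

\begin{lemma}\label{lemma:certificate}
Suppose a probe with reduced state $\sigma$ identifies $k$ equiprobable gates with error probability $\varepsilon$, and put $t=\sqrt{2k\varepsilon}$. If $H=\sum_{i,j}\Lambda_{ij}U_i^\dagger U_j$ for a matrix $\Lambda$ with zero diagonal, then
\[
|\tr(H\sigma)|\le2\|\Lambda\|_2\,t+\|\Lambda\|\,t^2 .
\]
\end{lemma}
\begin{IEEEproof}
After an isometric embedding we may assume that the measurement consists of nonzero orthogonal projectors $F_i$. Put $q_i=\bra{\psi_i}F_i\ket{\psi_i}$. Choose a unit vector $\ket{m_i}$ in the range of $F_i$ with $\langle m_i|\psi_i\rangle=\sqrt{q_i}$.

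Let $M$ and $E$ be the matrices with columns $\ket{m_i}$ and $\ket{\psi_i}-\ket{m_i}$. Then $M^\dagger M=I$ and
\[
\|E\|_2^2=\sum_i2(1-\sqrt{q_i})\le\sum_i2(1-q_i)=t^2 .
\]
Moreover, $G(\sigma)=I+M^\dagger E+E^\dagger M+E^\dagger E$ and $\tr(H\sigma)=\tr(\Lambda^TG(\sigma))$. The identity contributes zero. Each cross term contributes at most $\|\Lambda\|_2t$ in modulus, and the last term at most $\|\Lambda\|t^2$.
\end{IEEEproof}

\begin{theorem}\label{theorem:error}
The following bounds hold.
\begin{enumerate}
\item For all $k\ge2$ and $r\ge1$, $S(k,r)\le r\lceil\sqrt k\rceil/k$.
\item If $r\le k/4$, then $1-S(k,r)\ge\min\{\frac14,\frac{k}{750r^2}\}$.
\item If $k$ is sufficiently large and $k/4<r\le k-k^{0.53}$, then $1-S(k,r)\ge\frac{k-r}{750r^2}$.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
1) This is the usual dimension bound; compare~\cite{Ohst}. Take $k$ Pauli gates in dimension $n=\lceil\sqrt k\rceil$. Then $P_r\le\frac1k\sum_i\tr F_i=rn/k$.

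In the other two parts we use $k$ Pauli gates $U_i=W_{g_i}$ on $\mathcal H_n$ with $n>r$. Let $\sigma$ be the reduced state of a probe with error $\varepsilon$, and put $t=\sqrt{2k\varepsilon}$. Let $\Pi$ be a projector of rank $r$ whose range contains the support of $\sigma$. For an operator $H$, put
\[
\gamma_{ij}=\frac1n\tr(U_j^\dagger U_iH).
\]
Then $\gamma_{ij}U_i^\dagger U_j$ is the component of $H$ along $W_{g_j-g_i}$. The squared moduli of the $n^2$ Pauli coefficients of $H$ sum to $\|H\|_2^2/n$.

2) If $r\le\sqrt k/2$, then $k\ge4$ and part 1 gives $S(k,r)\le3/4$. Otherwise put $n=2r$, so that $k<n^2$, and let $a=\lfloor k/(4r)\rfloor$. Note that $a\ge k/(8r)$. The sets
\[
A=\{(u,w):0\le u<a\},\quad B=\{(u,w):0\le w<a\}
\]
in $\mathbb Z_n^2$ have at most $2an\le k$ points together. Choose distinct $g_1,\dots,g_k$ that include all of them. Every element of $\mathbb Z_n^2$ equals $g_j-g_i$ for exactly $a^2$ pairs with $g_i\in A$ and $g_j\in B$.

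Take $H=2\Pi-I$, which is traceless and unitary, with $\tr(H\sigma)=1$. Put $\Lambda_{ij}=\gamma_{ij}/a^2$ if $g_i\in A$ and $g_j\in B$, and $\Lambda_{ij}=0$ otherwise. Then $\Lambda$ has zero diagonal, $H=\sum\Lambda_{ij}U_i^\dagger U_j$, and $\|\Lambda\|_2=1/a$.

To bound $\|\Lambda\|$, take unit vectors $y,z\in\mathbb C^k$ and put $Y=\sum_{g_i\in A}y_iU_i$ and $Y'=\sum_{g_j\in B}z_jU_j$. Both have Hilbert--Schmidt norm at most $\sqrt n$, so
\[
\Big|\sum_{i,j}y_i\Lambda_{ij}\bar z_j\Big|=\frac{|\tr(Y'^\dagger YH)|}{a^2n}\le\frac1{a^2}.
\]
Lemma~\ref{lemma:certificate} now gives $1\le2t/a+t^2/a^2$, that is, $t\ge(\sqrt2-1)a$. Hence
\[
\varepsilon\ge\frac{(\sqrt2-1)^2a^2}{2k}\ge\frac{(3-2\sqrt2)k}{128r^2}\ge\frac{k}{750r^2}.
\]

3) Baker, Harman and Pintz~\cite{BHP} proved that $[x-x^{0.525},x]$ contains a prime for all sufficiently large $x$. Apply this with $x=k-2\lceil\sqrt k\rceil$. For large $k$ we obtain an odd prime $n$ with
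\[
k-\tfrac12k^{0.53}\le n\le k-2\lceil\sqrt k\rceil\quad\text{and}\quad k\le n^2 .
\]
In particular $\eta=1-r/n\ge(k-r)/(2k)$.

We use a known difference basis of $\mathbb Z_n^2$ built from a parabola; see~\cite{BG}. With $m=\lceil\sqrt n\rceil$, choose distinct $g_1,\dots,g_k$ that include the points
\[
(x,x^2)\ \ (x\in\mathbb Z_n),\qquad(0,y),\ (0,-ym)\ \ (0\le y<m).
\]
There are at most $n+2m\le k$ of these. The differences $(u,2xu+u^2)$ of points on the parabola cover all $(u,w)$ with $u\ne0$. The differences $(0,y+y'm)$ of the other points cover the rest.

Take $H=\Pi-\frac rnI$. It is traceless, $\tr(H\sigma)=\eta$, and $\|H\|_2^2/n=\eta(1-\eta)\le\eta$. For each nonzero $g$, select one pair with $g_j-g_i=g$ and put $\Lambda_{ij}=\gamma_{ij}$. Let all other entries be zero. Then $H=\sum\Lambda_{ij}U_i^\dagger U_j$ and $\|\Lambda\|\le\|\Lambda\|_2\le\sqrt\eta$.

Lemma~\ref{lemma:certificate} gives $\sqrt\eta\le2t+t^2$. Since $\eta\le1$, this implies $t\ge(\sqrt2-1)\sqrt\eta$. Using $k<4r$, we conclude that
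\[
\varepsilon\ge\frac{(3-2\sqrt2)(k-r)}{4k^2}\ge\frac{k-r}{750r^2}.
\]
\end{IEEEproof}

\subsection{Lower Bound of the Success Probability}

The aim of this subsection is the following guarantee, which does not depend on $d$.

\begin{theorem}\label{theorem:success}
For $1\le r\le k-1$,
\[
S(k,r)\ge\frac1{1+v},\qquad v=\min\Big\{\frac{\sqrt k}{r},\ \frac{3(k-1-r)}{r^2}\Big\}.
\]
\end{theorem}

We replace a discriminating density operator by a random operator of low rank with the same mean. Random rank reduction is a standard tool in semidefinite programming~\cite{SYZ}. Keeping the largest eigenvalues and sampling only the rest, which turns $1/r$ into $1/r^2$, is the idea of the Hutch++ trace estimator~\cite{Hutch}. For small $r$ we need in addition the following inequality.

\begin{lemma}\label{lemma:sqrt}
If $\rho$ discriminates $U_1,\dots,U_k$, then
\[
\sum_jU_j\rho\,U_j^\dagger\le\sqrt k\,I .
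\]
\end{lemma}
\begin{IEEEproof}
Fix a unit vector $\ket\phi$ and let $A=\sum_jU_j^\dagger\ket\phi\bra\phi U_j$, so that $\tr A=k$. We must show that $\tr(A\rho)\le\sqrt k$.

The matrices $U_j\rho^{1/2}$ are orthonormal in the Hilbert--Schmidt inner product. For a unit vector $\ket y$, Bessel's inequality applied to $\ket\phi\bra y$ gives
\[
\bra y\rho^{1/2}A\rho^{1/2}\ket y=\sum_j|\bra\phi U_j\rho^{1/2}\ket y|^2\le1 .
\]
Thus all singular values of $B=A^{1/2}\rho^{1/2}$ are at most $1$, and
\[
\tr(A\rho)=\|B\|_2^2\le\|B\|_1\le\|A^{1/2}\|_2\|\rho^{1/2}\|_2=\sqrt k .
\]
\end{IEEEproof}

The $d^2$ Pauli gates attain equality.

\begin{lemma}\label{lemma:sample}
Let $U_1,\dots,U_k$ be any gates, and let $\rho$ be a density operator of rank $n$ with $r<n\le k-1$. In each of the following cases there is a random nonzero operator $\sigma\ge0$ of rank at most $r$, with $\E\sigma=\rho$, such that
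\[
v_i=\sum_j\E\,|G(\sigma)_{ij}-G(\rho)_{ij}|^2
\]
satisfies the stated bound for every $i$.
\begin{enumerate}
\item If $\rho$ discriminates the gates, $v_i\le\sqrt k/r$.
\item If $r\ge2$, $v_i\le3(k-1-r)/r^2$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Fix $0\le\ell<r$. Write $\rho=\rho_0+\tau$, where $\rho_0$ is the part of the spectral decomposition with the $\ell$ largest eigenvalues. Put $m=n-\ell$ and $s=r-\ell$, so that $1\le s<m$. Let $Q$ be a uniformly random projector of rank $s$ in the $m$-dimensional support of $\tau$, and set
\[
\sigma=\rho_0+\frac ms\,\tau^{1/2}Q\,\tau^{1/2}.
\]
This operator is positive and nonzero, has rank at most $r$, and has mean $\rho$.

By unitary invariance, $\E(Q\otimes Q)=\alpha I+\beta\,\mathrm{SWAP}$. Taking traces against $I$ and $\mathrm{SWAP}$ gives $\alpha m^2+\beta m=s^2$ and $\alpha m+\beta m^2=s$. Hence $\beta=s(m-s)/(m^3-m)$ and $\alpha=s^2/m^2-\beta/m$. For any operator $B$ on the support of $\tau$, it follows that
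\[
\E\Big|\frac ms\tr(BQ)-\tr B\Big|^2=\frac\kappa s\Big(\|B\|_2^2-\frac{|\tr B|^2}{m}\Big),
\]
where $\kappa=m(m-s)/(m^2-1)\le1$. Taking $B=\tau^{1/2}U_i^\dagger U_j\tau^{1/2}$ and summing over $j$, we obtain
\begin{equation}\label{eq:variance}
v_i\le\frac\kappa s\sum_j\tr\big(U_i\tau U_i^\dagger\,U_j\tau U_j^\dagger\big).
\end{equation}

1) Take $\ell=0$, so that $\tau=\rho$ and $s=r$. By Lemma~\ref{lemma:sqrt}, the sum in (\ref{eq:variance}) is at most $\sqrt k$.

2) Take $\ell=\lfloor r/2\rfloor$. Every eigenvalue of $\tau$ is at most $(1-\tr\tau)/\ell$, so
\[
\tr\tau^2\le\frac{(1-\tr\tau)\tr\tau}{\ell}\le\frac1{4\ell}.
\]
By the Cauchy--Schwarz inequality, each term of the sum in (\ref{eq:variance}) is at most $\tr\tau^2$. Hence $v_i\le\kappa k/(4\ell s)$.

Now $4\ell s\ge\frac89r^2$ for $r\ge2$. Since $m\ge2$, $n\le k-1$ and $\ell\le(k-2)/2$, we also have
\[
\kappa\le\frac43\cdot\frac{n-r}{n-\ell}\le\frac43\cdot\frac{k-1-r}{k-1-\ell}\le\frac{8(k-1-r)}{3k}.
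\]
These estimates give $v_i\le3(k-1-r)/r^2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{theorem:success}]
By Lemma~\ref{lemma:rank}, the gates are discriminated by some $\rho$ of rank $n\le k-1$. If $n\le r$, then $P_r=1$. Otherwise $k\ge3$, and Lemma~\ref{lemma:sample} provides $\sigma$ with $v_i\le v$ for all $i$. (For $r=1$ only its first part is needed, because $\sqrt k\le3(k-2)$.)

We use the square-root measurement~\cite{HW}, with a moment estimate of the kind used by Montanaro~\cite{Montanaro}. Write $G=G(\sigma)$. Vectors with Gram matrix $G$ are isometric to the columns of $G^{1/2}$, and we may measure these columns in the standard basis. Applying this to a probe with reduced state $\sigma/\tr\sigma$ gives
\begin{equation}\label{eq:srm}
P_r\tr\sigma\ge\sum_ip_i\big((G^{1/2})_{ii}\big)^2 .
\end{equation}

Fix $i$. Let $\xi\ge0$ be distributed according to the spectral measure of $G$ in the $i$-th basis vector, averaged over $\sigma$. Thus $\E\xi^\theta=\E(G^\theta)_{ii}$ for $\theta>0$. Since $\E G=I$, we have $\E\xi=1$ and $\E\xi^2=1+v_i$. H\"older's inequality gives
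\[
1=\E\xi\le(\E\xi^{1/2})^{2/3}(\E\xi^2)^{1/3}.
\]
Therefore
\[
\E\big((G^{1/2})_{ii}\big)^2\ge(\E\xi^{1/2})^2\ge\frac1{1+v}.
\]
Take expectations in (\ref{eq:srm}) and use $\E\tr\sigma=1$.
\end{IEEEproof}

Comparing Theorems~\ref{theorem:error} and~\ref{theorem:success} gives our answer to Problem~\ref{Problem:2}.

\begin{corollary}\label{corollary:order}
\begin{enumerate}
\item If $k\to\infty$ and $r=o(\sqrt k)$, then $S(k,r)=(1+o(1))\,r/\sqrt k$.
\item For sufficiently large $k$ and $1\le r\le k-k^{0.53}$,
\[
\frac{\mu}{750}\le1-S(k,r)\le3\mu,\quad\mu=\min\Big\{1,\frac{k-r}{r^2}\Big\}.
\]
\item For $k\ge2$ and $0<\varepsilon<1/4$, the least $r$ with $S(k,r)\ge1-\varepsilon$ lies between $\min\{k/4,\sqrt{k/(750\varepsilon)}\}$ and $\min\{k-1,\lceil\sqrt{3k/\varepsilon}\,\rceil\}$.
\end{enumerate}
\end{corollary}

An ancilla of dimension $O(\sqrt k)$ also gives any fixed accuracy for gates that cannot be perfectly discriminated.

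\begin{corollary}
For arbitrary gates $U_1,\dots,U_k$ on $\mathcal H_d$, any prior and any $r\ge1$,
\[
\sqrt{P_r}\ge\sqrt{P_d}-(3k/r^2)^{1/4}.
\]
\end{corollary}
\begin{IEEEproof}
By Lemma~\ref{lemma:rank}, some optimal probe has a reduced state $\rho$ of rank at most $k-1$. We may assume that $r\ge2$ and that this rank exceeds $r$, since otherwise the claim is trivial. Take $\sigma$ from the second part of Lemma~\ref{lemma:sample}.

Put $\Gamma=\operatorname{diag}(\sqrt{p_i})$ and $R_\sigma=(\Gamma G(\sigma)\Gamma)^{1/2}$, and define $R_\rho$ in the same way. For a $k\times k$ matrix $R$, let
\[
f(R)=\max_{\{F_i\}}\Big(\sum_i\bra iR^\dagger F_iR\ket i\Big)^{1/2},
\]
where $\{F_i\}$ ranges over measurements on $\mathbb C^k$. This is a seminorm with $f(R)\le\|R\|_2$. The columns of $R_\rho$ are isometric to the outputs weighted by $\sqrt{p_i}$, so $f(R_\rho)=\sqrt{P_d}$. Likewise $f(R_\sigma)\le\sqrt{P_r\tr\sigma}$.

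The Powers--St{\o}rmer inequality~\cite{PS} states that $\|A^{1/2}-B^{1/2}\|_2^2\le\|A-B\|_1$ for $A,B\ge0$. Together with $\|\Gamma\|_2=1$, it gives
\[
\|R_\sigma-R_\rho\|_2^2\le\|\Gamma(G(\sigma)-G(\rho))\|_2 .
\]
By Jensen's inequality, $\E\|R_\sigma-R_\rho\|_2\le(\sum_ip_iv_i)^{1/4}$ and $\E\sqrt{\tr\sigma}\le1$. The claim follows by taking expectations in $f(R_\rho)\le f(R_\sigma)+\|R_\sigma-R_\rho\|_2$.
\end{IEEEproof}

\section{Conclusions}
We have studied what happens to a perfectly discriminable set of gates when the ancilla is made smaller. Two questions were considered.
\begin{enumerate}
\item When is perfect discrimination certain to survive?
\item When it does not survive, how large can the error be?
\end{enumerate}

The first question now has an exact answer in every dimension. An $r$-dimensional ancilla always handles $r+1$ gates, and for every $d>r$ it fails for some set of $r+2$ gates.

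For the second question there are three regimes. For $r=o(\sqrt k)$, the guaranteed success probability is asymptotically $r/\sqrt k$. From $r$ of order $\sqrt k$ up to $k-k^{0.53}$, the worst-case error has order $(k-r)/r^2$. From $r=k-1$ onwards it is zero.

Some questions remain open. For $k-k^{0.53}<r\le k-2$, we have shown only that the worst-case error is positive and at most $3(k-1-r)/r^2$. The constants in Corollary~\ref{corollary:order} have not been optimized. The gates in Case 2 of Lemma~\ref{lemma:rigid} come from the implicit function theorem, and a closed formula would be useful. Finally, we do not know whether $P_d=O(\sqrt k)\,P_1$ holds for gates that cannot be perfectly discriminated.

\begin{thebibliography}{99}
\bibitem{Helstrom} C.~W. Helstrom, \emph{Quantum Detection and Estimation Theory}. Academic Press, 1976.
\bibitem{DLP} G.~M. D'Ariano, P.~Lo Presti, and M.~G.~A. Paris, ``Improved discrimination of unitaries by entangled probes,'' arXiv:quant-ph/0204050, 2002.
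\bibitem{BW} C.~H. Bennett and S.~J. Wiesner, ``Communication via one- and two-particle operators on Einstein--Podolsky--Rosen states,'' \emph{Phys. Rev. Lett.}, vol.~69, p.~2881, 1992.
\bibitem{CY} J.~Chen and M.~Ying, ``Ancilla-assisted discrimination of quantum gates,'' \emph{Quantum Inf. Comput.}, vol.~10, pp.~160--177, 2010; arXiv:0809.0336.
\bibitem{Barvinok} A.~I. Barvinok, ``Problems of distance geometry and convex properties of quadratic maps,'' \emph{Discrete Comput. Geom.}, vol.~13, pp.~189--202, 1995.
\bibitem{Pataki} G.~Pataki, ``On the rank of extreme matrices in semidefinite programs and the multiplicity of optimal eigenvalues,'' \emph{Math. Oper. Res.}, vol.~23, pp.~339--358, 1998.
\bibitem{CDR} G.~Chiribella, G.~M. D'Ariano, and M.~Roetteler, ``Identification of a reversible quantum gate: assessing the resources,'' \emph{New J. Phys.}, vol.~15, 103019, 2013.
\bibitem{PW} D.~Puzzuoli and J.~Watrous, ``Ancilla dimension in quantum channel discrimination,'' \emph{Ann. Henri Poincar\'e}, vol.~18, pp.~1153--1184, 2017.
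\bibitem{MDS} S.~Manna, A.~Das Bhowmik, and D.~Saha, ``Limitation of maximally entangled probes for single-shot distinguishability of unitaries,'' arXiv:2504.14499, 2025.
\bibitem{Ohst} T.-A. Ohst, S.~Zhang, H.~C. Nguyen, M.~Pl\'avala, and M.~T. Quintino, ``Characterising memory in quantum channel discrimination via constrained separability problems,'' arXiv:2411.08110, 2024.
\bibitem{MOR} S.~Mozes, J.~Oppenheim, and B.~Reznik, ``Deterministic dense coding with partially entangled states,'' \emph{Phys. Rev. A}, vol.~71, 012311, 2005.
\bibitem{Nathanson} M.~Nathanson, ``Three maximally entangled states can require two-way local operations and classical communication for local discrimination,'' \emph{Phys. Rev. A}, vol.~88, 062316, 2013.
\bibitem{BHP} R.~C. Baker, G.~Harman, and J.~Pintz, ``The difference between consecutive primes, II,'' \emph{Proc. London Math. Soc.}, vol.~83, pp.~532--562, 2001.
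\bibitem{BG} T.~Banakh and V.~Gavrylkiv, ``Difference bases in finite Abelian groups,'' arXiv:1704.02471, 2017.
\bibitem{SYZ} A.~M.-C. So, Y.~Ye, and J.~Zhang, ``A unified theorem on SDP rank reduction,'' \emph{Math. Oper. Res.}, vol.~33, pp.~910--920, 2008.
\bibitem{Hutch} R.~A. Meyer, C.~Musco, C.~Musco, and D.~P. Woodruff, ``Hutch++: Optimal stochastic trace estimation,'' in \emph{Proc. SIAM Symp. Simplicity in Algorithms}, 2021, pp.~142--155.
\bibitem{HW} P.~Hausladen and W.~K. Wootters, ``A `pretty good' measurement for distinguishing quantum states,'' \emph{J. Mod. Opt.}, vol.~41, pp.~2385--2390, 1994.
\bibitem{Montanaro} A.~Montanaro, ``On the distinguishability of random quantum states,'' \emph{Commun. Math. Phys.}, vol.~273, pp.~619--636, 2007.
\bibitem{PS} R.~T. Powers and E.~St{\o}rmer, ``Free states of the canonical anticommutation relations,'' \emph{Commun. Math. Phys.}, vol.~16, pp.~1--33, 1970.
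\end{thebibliography}

\end{document}
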